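\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\id}{\mathrm{id}}

\title{Stars and Spiders Give a Short Proof That\\ Nonisomorphic Graphs Can Share Almost All of Their Cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cards of a graph are its vertex-deleted subgraphs. Bowler, Brown, and Fenner conjectured that two
large nonisomorphic graphs share at most about two thirds of their cards. Ivanov disproved this: for
every even $r\ge4$ he found connected nonisomorphic pairs with the same degree sequence whose shared
fraction is asymptotically at least $1-1/r$. We give a short proof, valid for every $r\ge3$. Each of our
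graphs is a subdivided complete bipartite graph with leaves attached. The lengths of the subdivided edges
list the even permutations in one graph and the odd permutations in the other. No automorphism group
has to be determined. The same argument also gives Ivanov's exact orders, including his example on $78$
vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}
All graphs are finite and simple. The \emph{cards} of $G$ are the graphs $G-v$ with $v\in V(G)$, taken up
to isomorphism, and the \emph{deck} of $G$ is the multiset of its cards. Write $b(G,H)$ for the size of
the multiset intersection of the decks of $G$ and $H$, and $B(n)$ for the largest value of $b(G,H)$ over
nonisomorphic graphs of order $n$.

\citet{BBF10} conjectured that $B(n)$ equals $Q(n)=2\lfloor(n-1)/3\rfloor$ for large $n$.
\citet{Ivanov26} showed that in fact $\limsup B(n)/n=1$. For every even $r\ge4$ and every $t\ge1$, he
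constructed connected nonisomorphic graphs with the same degree sequence, of order $rt+O_r(1)$, having
at least
\[
 L_{r,t}=\sum_{j=2}^r(t+j)=(r-1)t+\frac{r(r+1)}2-1
\]
common cards. His proof starts from a seed graph with only even symmetries and builds a three-layer
selector from its copies. It then determines the permutations that the selector's automorphisms induce,
expands $r$ of its vertices into classes of twins, and classifies the resulting graphs up to isomorphism.

We keep Ivanov's central idea: among $r$ classes of consecutive sizes, a deletion creates a tie, and a tie
hides the sign of a permutation. We replace the rest by writing each permutation directly into the graph
as a list of path lengths. The classes become the leaves of $r$ stars whose centers have distinct
degrees. An isomorphism must then fix every center, so the permutations can be read off. The seed, the
selector lemma, and the classification all become unnecessary, as does the assumption that $r$ is even.

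The whole proof is that of \cref{thm:main}. It gives the same count $L_{r,t}$, with a larger constant
term in the order. \Cref{sec:compare} recovers Ivanov's constant as well. Like his theorem, these results
leave open the Reconstruction Conjecture, which says that $B(n)<n$ for $n\ge3$.

\section{The smallest case: three stars}\label{sec:three}
The construction can be seen on $24$ vertices.
\begin{enumerate}
\item Take three stars, with centers $h_1,h_2,h_3$ carrying $2,3,4$ leaves.
\item For each row of a matrix, add a vertex and join it to $h_1,h_2,h_3$ by new paths whose lengths are
the entries of that row (\cref{fig:spider}). The two graphs come from the matrices
\[
 G:\ \begin{pmatrix}1&2&3\\2&3&1\\3&1&2\end{pmatrix},
 \qquad
 H:\ \begin{pmatrix}2&1&3\\3&2&1\\1&3&2\end{pmatrix}.
\]
\item Observe that the matrices have no row in common, but exchanging any two columns of the first
produces the rows of the second.
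\end{enumerate}
In the intact graphs the leaves tell the three columns apart, so $G\not\cong H$. Once a leaf of $h_2$ or
$h_3$ is deleted, two centers carry equally many leaves, and their columns may be exchanged. This gives
$3+4$ common cards. With $r$ large stars, the same reasoning applies to the leaves of all stars but one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,
  dot/.style={circle,fill=black,inner sep=1.4pt},
  named/.style={circle,draw,inner sep=1pt,minimum size=.62cm}]
\node[named,fill=blue!8] (h1) at (-3,0) {$h_1$};
\node[named,fill=blue!8] (h2) at (0,0) {$h_2$};
\node[named,fill=blue!8] (h3) at (3,0) {$h_3$};
\foreach \x in {-3.25,-2.75} \draw (h1)--(\x,1) node[dot] {};
\foreach \x in {-.5,0,.5} \draw (h2)--(\x,1) node[dot] {};
\foreach \x in {2.25,2.75,3.25,3.75} \draw (h3)--(\x,1) node[dot] {};
\node[named,fill=green!18] (z) at (0,-2) {$z$};
\draw (z)--(h1);
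\draw (z)--(h2) node[dot,pos=.5] {};
\draw (z)--(h3) node[dot,pos=.333] {} node[dot,pos=.667] {};
\end{tikzpicture}
\caption{The three stars and the spider for the row $(1,2,3)$. This spider occurs in $G$ but not in $H$.}
\label{fig:spider}
\end{figure}

\section{General construction and proof}\label{sec:general}
Fix $r\ge3$ and $t\ge1$, and write $[r]=\{1,\dots,r\}$. Take $r$ disjoint stars, the $i$th having center
$h_i$ and $t+i$ leaves. For a permutation $\pi$ of $[r]$, the \emph{spider of $\pi$} consists of a new
vertex $z_\pi$ and $r$ paths, called \emph{legs}. The $i$th leg runs from $z_\pi$ to $h_i$, has $\pi(i)$
edges, and has its own new inner vertices.

Let $G_{r,t}$ consist of the stars and the spiders of all even permutations. Let $H_{r,t}$ consist of the
stars and the spiders of all odd permutations. Each spider adds $1+\binom r2$ vertices, so in either
graph the number of vertices that are not leaves is
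\[
 c_r=r+\frac{r!}2\left(1+\binom r2\right).
\]

\begin{theorem}[Overlap for fixed $r$]\label{thm:main}
Let $r\ge3$ and $t\ge1$. Then $G_{r,t}$ and $H_{r,t}$ are connected nonisomorphic graphs of order
$n_{r,t}=rt+r(r+1)/2+c_r$ with the same degree sequence, and $b(G_{r,t},H_{r,t})\ge L_{r,t}$. In
particular,
\[
 \liminf_{t\to\infty}\frac{b(G_{r,t},H_{r,t})}{n_{r,t}}\ge1-\frac1r.
\]
\end{theorem}
\begin{proof}
\emph{Degrees.} Each spider meets every star, so both graphs are connected. In both, leaves have degree
$1$, inner vertices of legs have degree $2$, each $z_\pi$ has degree $r$, and $h_i$ has degree
$t+i+r!/2>r$. Hence the degree sequences agree.

\emph{The graphs differ.} By these degrees, an isomorphism $G_{r,t}\to H_{r,t}$ fixes every $h_i$ and
sends $z_{\id}$ to some $z_\pi$ with $\pi$ odd. The $i$th leg of a spider is the only path from its vertex
$z$ to $h_i$ whose inner vertices all have degree $2$. So the $i$th leg at $z_{\id}$ goes to the $i$th
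leg at $z_\pi$, and $\pi(i)=i$ for every $i$. This is impossible, as $\pi$ is odd.

\emph{The cards agree.} Let $2\le j\le r$, delete a leaf of $h_j$ from each graph, and let $\tau$ be the
transposition $(j-1\;\,j)$. Now $h_{j-1}$ and $h_j$ carry equally many leaves. Send each $h_i$ with its
leaves to $h_{\tau(i)}$ with its leaves, and send each $z_\pi$ to $z_{\pi\tau}$. The leg from $z_\pi$ to
$h_i$ and the leg from $z_{\pi\tau}$ to $h_{\tau(i)}$ both have length $\pi(i)$, and $\pi\mapsto\pi\tau$
is a bijection from the even permutations to the odd ones. The map therefore extends along the legs to
an isomorphism of the two cards. Thus every leaf of $h_2,\dots,h_r$ gives the same card in both graphs.
There are $L_{r,t}$ such leaves, and $L_{r,t}/n_{r,t}\to1-1/r$ as $t\to\infty$.
\end{proof}

Letting $r$ grow gives $\limsup B(n)/n=1$. A little padding reaches every large order.

\begin{corollary}\label{cor:limit}
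Let $\varepsilon>0$. For every sufficiently large $n$, some two connected nonisomorphic graphs of order
$n$ have the same degree sequence and share more than $(1-\varepsilon)n$ cards. Hence $B(n)/n\to1$.
\end{corollary}
\begin{proof}
Fix $r\ge3$ with $1/r<\varepsilon$, and write $n=n_{r,t}+s$ with $0\le s<r$. Add to both graphs $s$
spiders whose legs all have length $1$. The proof above still applies: $z_{\id}$ has a leg of length $2$
and so cannot be sent to a new vertex, and the isomorphisms between cards can fix the new vertices.
Finally, $L_{r,t}/n\to1-1/r>1-\varepsilon$ as $n\to\infty$.
\end{proof}

\section{Comparison with Ivanov's construction}\label{sec:compare}
Ivanov's graphs have order $rt+r(r+1)/2+C_r$, where
\[
 C_r=\binom r2+\frac{r!}{2(r/2)!}.
\]
This is smaller than $c_r$. The difference does not affect the limiting fraction, but it matters at small
orders. For that reason we also prove his exact statement. The graphs below are his, up to relabeling,
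and the proof repeats the three steps of \cref{thm:main}.

\begin{theorem}[Ivanov's exact orders]\label{thm:exact}
For every even $r\ge4$ and every $t\ge1$, there are connected nonisomorphic graphs of order
$rt+r(r+1)/2+C_r$ with the same degree sequence and at least $L_{r,t}$ common cards.
\end{theorem}
\begin{proof}
Put $k=r/2$, and let $X$ be the clique on $[k]$ with the pendant edges $\{i,i+k\}$, $i\in[k]$. Its $k!$
automorphisms permute the two halves of $[r]$ in the same way, so they are even. The images of $X$ under
even and under odd permutations thus form two disjoint families of size $r!/(2\,k!)$, which every
transposition exchanges. Take independent sets $P_i$ of size $t+i$ for $i\in[r]$, and for each pair
$\{i,j\}$ a vertex $q_{ij}$ joined to $P_i\cup P_j$. Add a clique of vertices $z_F$, with $z_F$ joined to
$q_{ij}$ when $ij\in E(F)$. Here $F$ ranges over the even family for $G$ and the odd family for $H$. Both
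graphs are connected and have the stated order.

\emph{Degrees.} Only the degrees of the $q_{ij}$ need checking. The transposition $(i\;j)$ fixes the pair
$ij$ and exchanges the families, so $ij$ is an edge of equally many members of each.

\emph{The graphs differ.} Two distinct vertices have the same neighborhood exactly when they lie in one
$P_i$. Indeed, each $q_{ij}$ is singled out by its neighbors in $\bigcup_l P_l$; each $z_F$ is singled
out among the remaining vertices by its neighbors in the clique; and different sets $P_i$ have different
neighborhoods. The sizes $t+i\ge2$ are distinct, so an isomorphism $G\to H$ preserves every $P_i$. It
then fixes $q_{ij}$, the only common neighbor of $P_i$ and $P_j$, and so sends $z_X$ to some $z_F$ with
$E(F)=E(X)$. But $X$ is not in the odd family.

\emph{The cards agree.} For $2\le j\le r$, delete a vertex of $P_j$ from each graph. Then $P_{j-1}$ and
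$P_j$ have equal size, and applying $(j-1\;\,j)$ to all labels carries one card to the other. This gives
$L_{r,t}$ common cards.
\end{proof}

With $r=4$ and $t=14$, \cref{thm:exact} gives Ivanov's pair on $78$ vertices with at least $51>Q(78)=50$
common cards. The spiders need more room: with $r=4$ and $t=166$, they give $762$ vertices and at least
$507>Q(762)=506$ common cards.

In return, the graphs of \cref{thm:main} are very sparse. They have $rt+O_r(1)$ edges, and all but
$O_r(1)$ of these are pendant. Deleting a pendant edge leaves the corresponding card together with an
isolated vertex. So the same pairs also share at least $L_{r,t}$ \emph{edge}-deleted subgraphs, again a
fraction tending to $1-1/r$.

\section{Related work}\label{sec:related}
For background, see \citet{BH77} on the Reconstruction Conjecture and \citet{AFLM10} on reconstruction
numbers. The closest earlier work is \citet{Ivanov26}. The theorem is his, as are the use of consecutive
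sizes together with the sign of a permutation, and the graphs of \cref{sec:compare}. We know of no other
proof. Our contribution is the construction of \cref{sec:general} and the direct verification.

The devices we use are familiar from other settings. Encoding labels by path lengths goes back to
\citet{Frucht39}, and \citet{Bouwer69} realized arbitrary permutation groups on vertex subsets of graphs.
Attaching leaves to a graph with prescribed symmetries is a standard method in the study of pseudosimilar
vertices and endvertex-deleted subgraphs; see \citet{LS16}. In particular, \citet{Bryant71} showed that
graphs with many leaves need not be determined by their leaf-deleted subgraphs. Pairs of graphs built
from an even and an odd version of a gadget are well known from \citet{CFI92}. None of these results is
needed in our proofs.

In the positive direction, \citet{GGS21} recover the number of edges of a large graph when at most
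$\sqrt n/20$ cards are missing. For graphs of bounded average degree, \citet{GJKMST21} recover the degree
sequence even when a small linear number of cards are missing. \Cref{thm:main} shows that the graph
itself cannot always be recovered from such a partial deck, even when its average degree is close to $2$.

\section{Conclusion}\label{sec:conclusion}
Ivanov's theorem follows from one fact: exchanging two columns turns the list of even permutations into
the list of odd ones. Spiders store the list, and stars label its columns until a deletion makes two
labels equal. The argument does not match the cards obtained from the smallest star or from the vertices
that are not leaves. It remains open how small $n-B(n)$ can be; the Reconstruction Conjecture asserts
that it is positive for every $n\ge3$.

\end{document}
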